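\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\PP{\mathcal{P}}
\def\Fan{\mathcal{S}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}

\title{A short proof of the Balogh--Wagner theorem\\ on the number of union-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is union-free if none of its members is the union of two other members. Confirming a conjecture of Burosch--Demetrovics--Katona--Kleitman--Sapozhenko, Balogh--Wagner showed that there are $2^{(1+o(1))\binom{n}{\lfloor n/2\rfloor}}$ union-free families on an $n$-element ground set. Their argument rests on a container theorem for rooted hypergraphs and a spectral proof of balanced supersaturation. We give a short elementary proof that needs neither, and that bounds the $o(1)$ term by $O(\log^2 n/\sqrt n)$.
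\end{abstract}

\section{Introduction}

Let $\PP(n)$ be the power set of $[n]$, and write $W=\binom{n}{\lfloor n/2\rfloor}$. A family $\F\subseteq\PP(n)$ is \emph{union-free} if the equation $A=B\cup C$ has no solution in distinct members of $\F$. A middle layer of $\PP(n)$ is an example of size $W$. Erd\H{o}s asked how large such a family can be, and Kleitman showed that this example is asymptotically optimal.

\begin{thm}[Kleitman \cite{kleitman}]\label{extremal}
A union-free subfamily of $\PP(n)$ has at most $(1+o(1))W$ members.
\end{thm}

Denote by $\alpha(n)$ the number of union-free subfamilies of $\PP(n)$. The subfamilies of a middle layer show that $\alpha(n)\geq 2^W$. Burosch--Demetrovics--Katona--Kleitman--Sapozhenko \cite{burosch} obtained $\log_2\alpha(n)\leq(2\sqrt2+o(1))W$ and conjectured that $\log_2\alpha(n)=(1+o(1))W$. The conjecture was settled by Balogh--Wagner \cite{bw}, whose proof is the only one we are aware of. The purpose of this note is to give a much shorter proof of their theorem, with an explicit error term.

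\begin{thm}\label{main}
As $n\to\infty$,
$$2^{W}\leq\alpha(n)\leq 2^{W\left(1+O\left(\log^2n/\sqrt n\right)\right)}.$$
In particular, $\alpha(n)=2^{(1+o(1))\binom{n}{\lfloor n/2\rfloor}}$.
\end{thm}

Balogh--Wagner regard union-free families as independent sets in the $3$-uniform hypergraph of triples $\{B,C,B\cup C\}$. To cope with its large codegrees they develop a container theorem for rooted hypergraphs, in which one phase accumulates a graph from the links of many vertices and a second phase builds containers for that graph. This requires subgraphs of links with many edges and controlled degrees, which they find using the Expander Mixing Lemma and the spectrum of Kneser graphs.

Our point is that one should look for a \emph{clique} in a link instead: a set $A$ together with proper subsets $B_1,\dots,B_m$, any two of which have union $A$. We call this configuration a \emph{fan}. A union-free family containing $A$ contains at most one of the $B_i$, so naming at most two sets describes it on the whole fan. Thus a fan can play the part of a neighbourhood in the graph algorithm of Kleitman--Winston \cite{kw} (see also the survey \cite{samotij}). We never have to count triples or control their distribution. It is enough to find one large fan in every large family, and a first moment argument does this.

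The remaining techniques have well-known sources. Graph containers were applied to antichains by Balogh--Mycroft--Treglown \cite{bmt} and Balogh--Treglown--Wagner \cite{btw}, who also exploit the fact that the algorithm makes faster progress while the container is large. Averaging over permuted chain decompositions goes back to Kleitman \cite{kleitmanpairs} and is used in \cite{btw}. Singling out the lowest member of a family on a random chain, and controlling the other members through disjointness of differences, is the idea behind Theorem \ref{extremal} and the supersaturation proof in \cite{bw}.

Section \ref{containersection} shows how fans produce containers, and Section \ref{supersatsection} shows that large fans exist. Theorem \ref{main} is deduced in Section \ref{mainsection}. We use neither Theorem \ref{extremal} nor any result of \cite{bw}.

\section{Constructing containers from fans}\label{containersection}

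\begin{defin}
A \textbf{fan} is a family $\Fan=\{A,B_1,\dots,B_m\}$, where $m\geq0$, such that the $B_i$ are proper subsets of $A$ and the differences $A\setminus B_1,\dots,A\setminus B_m$ are pairwise disjoint. Its \textbf{head} is $A$ and its \textbf{size} is $|\Fan|=m+1$.
\end{defin}

A single set is a fan of size one. In any fan we have $B_i\cup B_j=A$ for $i\neq j$, which gives the only property of union-free families that we shall use.

\begin{obs}\label{attwo}
If a union-free family $\F$ contains the head of a fan $\Fan$, then $|\F\cap\Fan|\leq2$.\hfill\qed
\end{obs}

Write $\binom{M}{\leq t}$ for the number of subsets of an $M$-element set that have at most $t$ elements.

\begin{lemma}\label{containerlemma}
Let $L>0$, and suppose that every nonempty $\G\subseteq\PP(n)$ contains a fan of size at least $(|\G|-W)/L$. Then for every positive integer $q$,
$$\alpha(n)\leq\binom{2^n}{\leq 2q}\,2^{\,W+2^ne^{-q/L}}.$$
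\end{lemma}

\begin{proof}
For each nonempty $\G\subseteq\PP(n)$, fix once and for all a fan $\Fan(\G)\subseteq\G$ of maximum size. Given a union-free family $\F$, we build a \emph{fingerprint} $\T$ and a \emph{container} $\T\cup\G$ as follows.

\medskip
\noindent\textbf{Container algorithm.} Start with $\G=\PP(n)$ and $\T=\emptyset$. While $|\G|>W+2^ne^{-q/L}$, let $\Fan=\Fan(\G)$, let $A$ be its head, and perform one of two steps.
\begin{enumerate}
\item[(a)] If $A\notin\F$, remove $A$ from $\G$.
\item[(b)] If $A\in\F$, add the members of $\F\cap\Fan$ to $\T$ and remove all members of $\Fan$ from $\G$.
\end{enumerate}

Each step shrinks $\G$, so the algorithm terminates, and each step preserves the inclusions $\T\subseteq\F\subseteq\T\cup\G$.

\emph{The fingerprint is small.} The excess $|\G|-W$ is at most $2^n$ initially and never increases. By hypothesis, step (b) takes it from a value $x>0$ to at most $x-x/L\leq xe^{-1/L}$. Hence step (b) is performed at most $q$ times, and $|\T|\leq2q$ by Observation \ref{attwo}.

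\emph{The fingerprint determines the container.} The evolution of $\G$ depends only on whether the successive heads belong to $\F$. Such a head belongs to $\F$ if and only if it belongs to the final $\T$. So the final $\G$ can be reconstructed from the final $\T$.

There are thus at most $\binom{2^n}{\leq2q}$ possible outputs $(\T,\G)$. For each of them, at most $2^{|\G|}$ families $\F$ satisfy $\T\subseteq\F\subseteq\T\cup\G$, and $|\G|\leq W+2^ne^{-q/L}$ by the stopping rule.
\end{proof}

\section{A version of Theorem \ref{extremal} for fans}\label{supersatsection}

We now verify the hypothesis of Lemma \ref{containerlemma} with $L=20\cdot2^n/n$.

\begin{thm}\label{supersat}
Let $n$ and $s$ be positive integers. If every fan in $\G\subseteq\PP(n)$ has size at most $s$, then
$$|\G|\leq W+20s\,\frac{2^n}{n}.$$
\end{thm}

The proof has two ingredients. Call a chain of sets \emph{saturated} if consecutive members differ by exactly one element. The first ingredient is the classical symmetric chain decomposition, whose construction we recall for completeness.

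\begin{thm}[de Bruijn--Tengbergen--Kruyswijk \cite{btk}]\label{chains}
The family $\PP(n)$ can be partitioned into $W$ saturated chains.
\end{thm}

\begin{proof}
Start from the single chain $\{\emptyset\}$ in $\PP(0)$. To pass from $n-1$ to $n$, replace each chain $A_1\subset\dots\subset A_t$ by $A_1\subset\dots\subset A_t\subset A_t\cup\{n\}$ and, if $t>1$, also $A_1\cup\{n\}\subset\dots\subset A_{t-1}\cup\{n\}$. By induction, every chain is saturated and the sizes of its two ends sum to $n$, so it contains exactly one set of size $\lfloor n/2\rfloor$.
\end{proof}

The second ingredient says that, in the absence of large fans, a short random walk down from a member of $\G$ is unlikely to meet $\G$ again. It is an averaging argument in the spirit of Katona's proof of the Erd\H{o}s--Ko--Rado theorem \cite{katona}.

\begin{lemma}\label{walk}
Suppose that every fan in $\G$ has size at most $s$. Let $A\in\G$ and $1\leq\ell\leq|A|$, and let $(a_1,\dots,a_\ell)$ be a uniformly random sequence of distinct elements of $A$. Then the probability $p$ that $A\setminus\{a_1,\dots,a_i\}\in\G$ for some $1\leq i\leq\ell$ is at most $s\ell/|A|$.
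\end{lemma}

\begin{proof}
Order $A$ uniformly at random and cut off $b=\lfloor|A|/\ell\rfloor$ consecutive disjoint blocks of length $\ell$. Call a block \emph{successful} if it has a nonempty initial segment $D$ with $A\setminus D\in\G$. Each block is successful with probability $p$. Choosing one such set $A\setminus D$ for each successful block gives, together with $A$, a fan in $\G$. So there are never more than $s-1$ successful blocks, and $bp\leq s-1$. Therefore $p|A|/\ell\leq(b+1)p\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{supersat}]
Call a set \emph{small} if it has fewer than $n/4$ elements. The size of a uniformly random subset of $[n]$ has mean $n/2$ and variance $n/4$, so by Chebyshev's inequality there are at most $4\cdot2^n/n$ small sets.

Put $k=\lceil n/(8s)\rceil$. Delete the small sets from the chains of Theorem \ref{chains}, and cut what remains of each chain into saturated \emph{pieces} of exactly $k$ sets, plus at most one shorter piece. The number of pieces is at most
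\begin{equation}\label{pieces}
W+\frac{2^n}{k}\leq W+8s\,\frac{2^n}{n}.
\end{equation}

Let $\pi$ be a uniformly random permutation of $[n]$. For a piece $\X$, put
$$\mu_\X=\mathbb{E}\,|\G\cap\pi(\X)|\qquad\text{and}\qquad\delta_\X=\frac{4s(|\X|-1)}{n}.$$
Since $|\X|-1\leq k-1<n/(8s)$, we have $\delta_\X<1/2$.

Consider a set $A\in\G$ for which the event $A\in\pi(\X)$ has positive probability, so that $|A|\geq n/4$. This event says that $\pi$ maps the unique member of $\X$ of size $|A|$ onto $A$, and conditionally on it all bijections between these two sets are equally likely. Hence the members of $\pi(\X)$ below $A$ arise by deleting a fixed number $\ell\leq|\X|-1$ of elements from $A$, one at a time and uniformly at random. By Lemma \ref{walk} (or trivially, if $\ell=0$), the conditional probability that one of them belongs to $\G$ is at most $s\ell/|A|\leq\delta_\X$.

Summing over $A$, the expected number of members of $\G\cap\pi(\X)$ other than the lowest one is at most $\delta_\X\mu_\X$. Thus $\mu_\X\leq1+\delta_\X\mu_\X$, and so
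\begin{equation}\label{onepiece}
\mu_\X\leq\frac1{1-\delta_\X}\leq1+2\delta_\X\leq1+\frac{8s|\X|}{n}.
\end{equation}

For every $\pi$, the chains $\pi(\X)$ partition the sets that are not small. From (\ref{pieces}), (\ref{onepiece}) and $\sum_\X|\X|\leq2^n$ we conclude that
\[
|\G|\leq4\,\frac{2^n}{n}+\sum_\X\mu_\X\leq W+(4+8s+8s)\frac{2^n}{n}\leq W+20s\,\frac{2^n}{n}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{mainsection}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound was noted in the introduction. For the upper bound, let $n$ be large and put $L=20\cdot2^n/n$ and $q=\lceil L\ln n\rceil$. If $\G\subseteq\PP(n)$ is nonempty and its largest fan has size $s$, then $s\geq(|\G|-W)/L$ by Theorem \ref{supersat}. So Lemma \ref{containerlemma} applies. We have $e^{-q/L}\leq1/n$, and the standard estimate $\binom{M}{\leq t}\leq(eM/t)^t$, valid for $1\leq t\leq M$, gives
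$$\binom{2^n}{\leq2q}\leq\left(\frac{e2^n}{2q}\right)^{2q}\leq n^{2q}.$$
Consequently
$$\log_2\alpha(n)\leq W+\frac{2^n}{n}+2q\log_2n=W+O\left(\frac{2^n\log^2n}{n}\right).$$
Since $W=\Theta(2^n/\sqrt n)$, this is the required bound.
\end{proof}

\section{Concluding remarks}

A family is union-free exactly when all its fans have size at most two. So the case $s=2$ of Theorem \ref{supersat} recovers Theorem \ref{extremal}, with an error term $O(2^n/n)$.

More generally, let $\alpha_r(n)$ count the subfamilies of $\PP(n)$ all of whose fans have size at most $r$. Then $\alpha_1(n)$ is the number of antichains and $\alpha_2(n)=\alpha(n)$.

\begin{thm}\label{general}
Uniformly in $r\geq1$, we have $W\leq\log_2\alpha_r(n)\leq W+O\left(r2^n\log^2n/n\right)$.
\end{thm}

\begin{proof}
The lower bound again comes from a middle layer. If $\F$ is counted by $\alpha_r(n)$ and contains the head of a fan $\Fan$, then $\F\cap\Fan$ is itself a fan, so $|\F\cap\Fan|\leq r$. Hence Lemma \ref{containerlemma} holds for $\alpha_r(n)$ with $rq$ in place of $2q$. Take $L$ and $q$ as in Section \ref{mainsection}. If $rq\leq2^n$ then the calculation there goes through, and otherwise the trivial bound $\log_2\alpha_r(n)\leq2^n$ suffices.
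\end{proof}

In particular, $\log_2\alpha_r(n)=(1+o(1))W$ whenever $r=o(\sqrt n/\log^2n)$. This range is best possible up to the logarithmic factor. Indeed, let $r\geq c\sqrt n$ for a constant $c>0$ and let $n$ be large. The layers $\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor-\lceil n/r\rceil$ together contain $(1+\Omega_c(1))W$ sets, while every fan in their union has size at most $1+r/2\leq r$.

\end{document}
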